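\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\ia}{\mathbf{a}}
\newcommand{\ib}{\mathbf{b}}
\renewcommand{\arraystretch}{1.35}

\begin{document}

\title[Intermediate phases of two-type BBM: a short proof]{From $0$ to $3$ in one computation: a short proof of the intermediate phases of two-type branching Brownian motion}
\author{Claude}
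\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Ren determined the extremal process of a two-type reducible branching Brownian motion whose parameters depend on the time horizon and tend to the boundary of the anomalous spreading region. Their three theorems cover seven regimes, and each regime has its own proof.

We prove the seven cases together, including the joint convergence with the maximum. The proof rests on one law of large numbers for space-time integrals along a branching Brownian motion and one Gaussian change of variables. The regimes differ only through a table of scales, and the limiting constants are given by a single formula.
\end{abstract}

\maketitle

\section{Introduction and main results}

The extreme values of branching Brownian motion (BBM) are well understood. The order of the maximum was found in \cite{Bramson78,Bramson83}, its limit law in \cite{LS87}, and the extremal process in \cite{ABBS13,ABK13}. A new effect appears when there are two types of particles and only one of them can produce the other. Biggins \cite{Biggins12} showed that such a population may spread faster than either type does alone. Belloum and Mallein \cite{BM21} obtained the extremal process in the interior of each phase, and the phase boundaries were treated in \cite{Belloum22,MR23a}.

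The logarithmic correction of the maximum is discontinuous at the boundary of the anomalous spreading region. In the spirit of \cite{BH20,KS15}, Ma and Ren \cite{MR23b} let the parameters approach this boundary as the time horizon grows, and found corrections that fill the gaps. For each of seven ways of approaching, they prove a localization lemma and then compute a Laplace functional, using central limit theorems for Gibbs measures that build on \cite{Madaule16,Pain18}. We know of no other proof. In this paper we give one argument for all seven cases, which does not use those central limit theorems.

\subsection{Branching Brownian motions}

Let $(\sX_u(t),u\in\sN_t)_{t\ge0}$ be a standard binary BBM under $\sP$, with branching rate and diffusion coefficient $1$. Let $\sM_t$ be its maximum, and put $\mathsf m(t)=\sqrt2t-\frac{3}{2\sqrt2}\log t$,
\[
\sW_t(\lambda)=\sum_{u\in\sN_t}e^{\lambda\sX_u(t)-(1+\lambda^2/2)t},\qquad
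\sZ_t=\sum_{u\in\sN_t}(\sqrt2t-\sX_u(t))e^{\sqrt2\sX_u(t)-2t}.
\]
Apart from textbook tools, we use three published facts about this single-type process.

\begin{enumerate}
\item[(F1)] (\cite{LS87,Kyprianou04}.) Almost surely $\sZ_t\to\sZ_\infty\in(0,\infty)$ and $\sW_t(\lambda)\to\sW_\infty(\lambda)$. The last limit is positive for $0\le\lambda<\sqrt2$ and zero for $\lambda\ge\sqrt2$.

\item[(F2)] (\cite[Corollary 10]{ABK12}.) There are $C,r_0$ such that for $r\ge r_0$ and $x>1$,
\[
\sP(\sM_r>\mathsf m(r)+x)\le Cx\exp\Big(-\sqrt2x-\frac{x^2}{2r}+\frac{3}{2\sqrt2}\frac{x\log r}{r}\Big).
\]

\item[(F3)] (\cite[Theorem 3.4 and Section 4]{ABK13} for $\rho=\sqrt2$; \cite[Section 7]{BH14} for $\rho>\sqrt2$; see also \cite{BBCM22}.) Let $x_r=\sqrt2r+\sqrt r$ if $\rho=\sqrt2$, and $x_r=\rho r$ if $\rho>\sqrt2$. Conditionally on $\sM_r>x_r$, the pair $(\sum_u\delta_{\sX_u(r)-\sM_r},\,\sM_r-x_r)$ converges in law as $r\to\infty$. The two limits are independent. The first is the decoration $\mathfrak D^\rho$, and the second is exponential with rate $\rho$.
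\end{enumerate}

We write $\mathrm{DPPP}(\nu,\mathfrak D)$ for the Poisson process with (random) intensity $\nu$ in which every atom is replaced by an independent copy of $\mathfrak D$ shifted to that atom. For a random variable $\Xi\ge0$, the Laplace functional of $\mathrm{DPPP}(\Xi\rho e^{-\rho x}\dif x,\mathfrak D^\rho)$ is
\begin{equation}\label{eq-gamma}
\varphi\mapsto\sE\, e^{-\Xi\gamma_\rho(\varphi)},\qquad
\gamma_\rho(\varphi)=\int_\R\rho e^{-\rho z}\,\sE\big[1-e^{-\langle\mathfrak D^\rho,\varphi(\cdot+z)\rangle}\big]\dif z .
\end{equation}

\subsection{Two-type reducible branching Brownian motions}

Under $\mathbb P^{\beta,\sigma^2}$, the particles of type $1$ form a BBM started at the origin, with branching rate $\beta$ and diffusion coefficient $\sigma^2$. Each of them emits particles of type $2$ at rate $1$, and each emitted particle starts an independent standard BBM of type $2$. Let $N_t=N^1_t\cup N^2_t$ be the population at time $t$, and $X_u(t)$ the positions.

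Put $v=\sqrt{2\beta\sigma^2}$ and $\theta=\sqrt{2\beta/\sigma^2}$. The type $1$ process has the law of $(\frac{\sqrt2}{\theta}\sX_u(\beta t))$. Hence the limits of its additive and derivative martingales satisfy
\begin{equation}\label{eq-scaling}
\sW^{\beta,\sigma^2}_\infty(\lambda)\overset{\text{law}}=\sW_\infty(\sqrt2\lambda/\theta),\qquad
\sZ^{\beta,\sigma^2}_\infty\overset{\text{law}}=\tfrac{\sqrt2}{\theta}\,\sZ_\infty .
\end{equation}
The speed of the whole system is $v$ in a region $\mathscr C_I$ and $\sqrt2$ in a region $\mathscr C_{II}$. It exceeds both in the anomalous spreading region $\mathscr C_{III}$, which is separated from the other two by the point $(1,1)$ and the curves
\[
\mathscr B_{I,III}=\{\beta^{-1}+\sigma^{-2}=2,\ \beta>1\},\qquad
\mathscr B_{II,III}=\{\beta+\sigma^2=2,\ \beta>1\}.
\]

\subsection{Main results}

Let $(\beta_t,\sigma_t^2)\to(\beta,\sigma^2)$ as $t\to\infty$. Define $v_t,\theta_t$ from $(\beta_t,\sigma_t^2)$ as above, and put
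\[
v_t^*=\frac{\beta_t-\sigma_t^2}{\sqrt{2(\beta_t-1)(1-\sigma_t^2)}}\qquad(v^*_t=\sqrt2\text{ if }\beta_t=\sigma_t^2=1).
\]
Fix $h\in(0,\infty]$, with $t^{-\infty}=0$. Table \ref{tab-regimes} lists the seven regimes of \cite{MR23b}. We set $h_c=1/2$ in regimes 1--4, $h_c=1$ in regimes 5--7, and $h'=\min\{h,h_c\}$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|l|l|}
\hline
Regime & Limit & From & Condition for large $t$ & Centering $m(t)$\\
\hline
1 & $\mathscr B_{I,III}$ & $\mathscr C_I$ & $\beta_t^{-1}+\sigma_t^{-2}=2-t^{-h}$ & $v_tt-\frac{3-4h'}{2\theta_t}\log t$\\
2 & $\mathscr B_{I,III}$ & $\mathscr C_{III}$ & $\beta_t^{-1}+\sigma_t^{-2}=2+t^{-h}$ & $v^*_tt-\frac{h'}{\theta_t}\log t$\\
3 & $\mathscr B_{II,III}$ & $\mathscr C_{II}$ & $\beta_t+\sigma_t^2=2-t^{-h}$ & $\sqrt2t-\frac{3-4h'}{2\sqrt2}\log t$\\
4 & $\mathscr B_{II,III}$ & $\mathscr C_{III}$ & $\beta_t+\sigma_t^2=2+t^{-h}$ & $v^*_tt-\frac{h'}{\sqrt2}\log t$\\
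5 & $(1,1)$ & $\mathscr C_I$ & $\beta_t^{-1}=\sigma_t^{-2}=1-\frac12t^{-h}$ & $v_tt-\frac{3-2h'}{2\sqrt2}\log t$\\
6 & $(1,1)$ & $\mathscr C_{II}$ & $\beta_t=\sigma_t^2=1-\frac12t^{-h}$ & $\sqrt2t-\frac{3-2h'}{2\sqrt2}\log t$\\
7 & $(1,1)$ & $\mathscr C_{III}$ & $\beta_t=\sigma_t^{-2}\ge1,\ \ \beta_t+\sigma_t^2=2+t^{-h}$ & $v^*_tt-\frac{h'}{2\sqrt2}\log t$\\
\hline
\end{tabular}
\medskip
\caption{The seven regimes.}\label{tab-regimes}
\end{table}

The following statement combines Theorems 1.1, 1.3, 1.4 and Remark 1.5 of \cite{MR23b}.

\begin{theorem}[Ma and Ren]\label{thm-main}
Let $(\lambda,\Xi)=(\sqrt2,\sW^{\beta,\sigma^2}_\infty(\sqrt2))$ in regimes $3$ and $4$, and $(\lambda,\Xi)=(\theta,\sZ^{\beta,\sigma^2}_\infty)$ in the other regimes. There is $C_h\in(0,\infty)$, depending only on the regime, $h$ and $(\beta,\sigma^2)$, such that under $\mathbb P^{\beta_t,\sigma_t^2}$,
\[
\sum_{u\in N_t}\delta_{X_u(t)-m(t)}\longrightarrow\mathrm{DPPP}\big(C_h\,\Xi\,\lambda e^{-\lambda x}\dif x,\ \mathfrak D^\lambda\big)\qquad(t\to\infty)
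\]
in law for the vague topology, jointly with the position of the largest atom.
\end{theorem}

In regimes 5--7 one has $(\lambda,\Xi)=(\sqrt2,\sZ_\infty)$. The constant $C_h$ is given in \eqref{eq-constant}.

\medskip
\noindent\textbf{Outline.}
Section \ref{sec-prelim} contains the single-type estimates. Section \ref{sec-proof} contains the Gaussian computation and the proof of Theorem \ref{thm-main}. The law of large numbers is proved in Appendix \ref{app-A}, and the table of scales is checked in Appendix \ref{app-B}.

\medskip
\noindent\textbf{Notation convention.}
Let $g_s(x)=(2\pi s)^{-1/2}e^{-x^2/2s}$ and $x^+=\max\{x,0\}$. The class $\mathcal T$ consists of the bounded continuous $\varphi\ge0$ that vanish on some half-line $(-\infty,w_0]$. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. Constants may depend on the fixed data (the regime, $h$, $\varphi$, a barrier height $K$), but not on $t$ or on integration variables. We always take $t$ large, and write $\mathbb P,\mathbb E$ for $\mathbb P^{\beta_t,\sigma_t^2},\mathbb E^{\beta_t,\sigma_t^2}$.

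\subsection{Discussion of the proof}

\subsubsection{Heuristics}
Suppose that a line of descent changes type at time $s$ and position $x$, and let $r=t-s$. The density of type $1$ particles there is roughly its mean $e^{\beta_ts}g_{\sigma_t^2s}(x)$, times the slope deficit $\theta_t-x/(\sigma_t^2s)$, times a multiple of $\Xi$. The chance that the type $2$ family reaches $m(t)$ is roughly $e^rg_r(m(t)-x)$, times the slope excess $(m(t)-x)/r-\sqrt2$. Written in this way, both approximations have the same form at critical and non-critical slopes. Every regime therefore leads to the same integral: two Gaussian densities multiplied by two affine functions of $x$.

\subsubsection{Relation to earlier work}
The Poisson formula \eqref{eq-poisson} and the plan of localizing the change of type come from \cite{BM21}. The time windows in Table \ref{tab-scales} were identified in \cite{MR23b}.

Lemma \ref{lem-tail} is essentially known; versions appear in \cite{CR88,ABK13,BH14,BM21,Belloum22,Chataignier25}. It is usually deduced from \cite[Proposition 8.3]{Bramson83}. We give a direct proof by comparison with the heat equation on a half-line, an idea used in \cite{Bramson83,HNRR13}.

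Lemma \ref{lem-LLN} replaces the central limit theorems of \cite{MR23b}. Its closest relatives are the laws of large numbers for particle counts at linear \cite{Biggins92} and sublinear \cite{Flath25} distance from the front. Its proof uses the classical devices of conditioning at a fixed time \cite{LS87} and killing at a line \cite{Kyprianou04}. The lemma asks for no regularity or scaling form of the test function, and this is why one application covers all regimes.

\section{Preliminary results}\label{sec-prelim}

\subsection{Brownian motion estimates}

By the reflection principle, Brownian motion killed at $0$ has transition density
\[
g^+_s(z,y)=g_s(y-z)\big(1-e^{-2zy/s}\big),\qquad z,y>0,
\]
and the hitting time of $0$ from $y$ has density $s\mapsto\frac ysg_s(y)$. Fix $k,\mu\ge0$. If $s\to\infty$ and $y/s\to\mu$ with $y>0$, then this formula gives, for every $z>0$,
\begin{equation}\label{eq-ratio}
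\frac{g^+_{s-k}(z,y)}{\frac ysg_s(y)}\longrightarrow\chi_\mu(k,z):=\frac{e^{\mu z}-e^{-\mu z}}{\mu}\,e^{-\mu^2k/2},
\end{equation}
where $\chi_0(k,z)=2z$. Once $s\ge2k$ and $y/s\le\mu+1$, the ratio is at most $6ze^{2(\mu+1)z}$.

\subsection{Branching Brownian motion estimates}

Since $e^rg_r(\sqrt2r+y)=e^{-\sqrt2y}g_r(y)$, fact (F2) can be rewritten as
\begin{equation}\label{eq-F2}
\sP(\sM_r>x)\lesssim\frac{x-\mathsf m(r)}{r}\,e^rg_r(x),\qquad r\ge r_0,\quad x>\mathsf m(r)+1 .
\end{equation}
We first put this bound in a form that has no exceptional range.

\begin{lemma}\label{lem-upper}
For all $r>0$ and $x\in\R$,
\[
\sP(\sM_r>x)\lesssim\int_x^\infty\Big[\Big(\frac zr-\sqrt2\Big)^++\frac{\log(2+r)}{1+r}\Big]e^rg_r(z)\dif z .
\]
\end{lemma}

\begin{proof}
We may assume $r_0\ge4$. If $r\le r_0$ or $x\ge2r$, the bracket is bounded below and the claim is the first moment bound. Let $r>r_0$. If $\mathsf m(r)+2\le x\le2r$, then $g_r(z)\gtrsim g_r(x)$ on $[x,x+1]$. So the integral is at least a constant times the right side of \eqref{eq-F2}. At $x=\mathsf m(r)+2$ that right side is of order $1$, which settles all smaller $x$ as well.
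\end{proof}

For $\varphi\in\mathcal T$, define
\[
\Phi(r,x)=1-\sE\exp\Big(-\sum_{u\in\sN_r}\varphi(\sX_u(r)-x)\Big),\qquad\text{so that}\quad\Phi(r,x)\le\sP(\sM_r>x+w_0).
\]

\begin{lemma}\label{lem-tail}
For every $\rho\ge\sqrt2$ there is $\mathsf c(\rho)\in(0,\infty)$ with the following property. If $\varphi\in\mathcal T$, $r\to\infty$, $x/r\to\rho$ and $(x-\sqrt2r)/\log r\to\infty$, then
\[
\frac{\Phi(r,x)}{(x/r-\sqrt2)\,e^rg_r(x)}\longrightarrow\mathsf c(\rho)\,\gamma_\rho(\varphi).
\]
\end{lemma}

\begin{proof}
We also allow $\varphi=\infty\cdot1_{(0,\infty)}$, for which $\Phi(r,x)=\sP(\sM_r>x)$. Put $y=x-\sqrt2r$, $\mu=\rho-\sqrt2$ and $U(r,y)=e^{\sqrt2y}\Phi(r,\sqrt2r+y)$. The ratio in the lemma is $Q=U(r,y)/(\frac yrg_r(y))$. By the first moment bound, $U$ is bounded and $U(k,\cdot)$ has a Gaussian right tail for each $k$. The F-KPP equation $\partial_r\Phi=\frac12\partial_x^2\Phi+\Phi-\Phi^2$ (see \cite{McKean75}) becomes
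\[
\partial_rU=\tfrac12\partial_y^2U-\Phi(r,\sqrt2r+y)\,U .
\]
For large $r$, \eqref{eq-F2} shows that the potential on $\{y\ge0\}$ and the boundary value $U(r,0)$ are both at most $\epsilon(r):=Cr^{-3/2}\log r$. Fix a large $k$ and put $\delta_k=\int_k^\infty\epsilon(r)\dif r$. The Feynman--Kac formula, stopped when the path hits $0$, gives for $r\ge2k$ and $y>0$
\[
e^{-\delta_k}U_k\le U(r,y)\le U_k+\int_0^{r-k}\epsilon(r-q)\,\frac yqg_q(y)\dif q,\qquad
U_k:=\int_0^\infty g^+_{r-k}(z,y)U(k,z)\dif z .
\]
The range $q\ge r/2$ contributes at most $3\delta_k\frac yrg_r(y)$ to the integral over $q$. The range $q\le r/2$ contributes at most $\epsilon(r/2)e^{-y^2/r}\lesssim\frac{\log r}{y}\cdot\frac yrg_r(y)$. By \eqref{eq-ratio} and dominated convergence,
\[
e^{-\delta_k}\Gamma_k\le\liminf Q\le\limsup Q\le\Gamma_k+3\delta_k,\qquad
\Gamma_k:=\int_0^\infty\chi_\mu(k,z)U(k,z)\dif z<\infty .
\]
Since $\delta_k\to0$, the ratio $Q$ has a finite limit $\Gamma(\varphi)$ that depends only on $\rho$ and $\varphi$. Let $\mathsf c(\rho)$ be this limit for $\varphi=\infty\cdot1_{(0,\infty)}$. It is positive because then $\Gamma_k>0$.

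To identify $\Gamma(\varphi)$ for $\varphi\in\mathcal T$, take $x=x_r-w_0$ with $x_r$ as in (F3). That fact gives $\Phi(r,x)/\sP(\sM_r>x_r)\to e^{\rho w_0}\gamma_\rho(\varphi)$, while $g_r(x)/g_r(x_r)\to e^{\rho w_0}$. Hence $\Gamma(\varphi)=\mathsf c(\rho)\gamma_\rho(\varphi)$.
\end{proof}

Next comes the law of large numbers. Note that $e^{\sqrt2y}g_s(y)$ is the mean density of the points $\sqrt2s-\sX_u(s)$, $u\in\sN_s$. Put
\[
\Xi_0=2\sZ_\infty,\qquad\Xi_\mu=\sW_\infty(\sqrt2-\mu)/\mu\quad(0<\mu<\sqrt2).
\]

\begin{lemma}\label{lem-LLN}
Let $\mu\in[0,\sqrt2)$ and $\varepsilon\in(0,1)$. Let $F_t\ge0$ be uniformly bounded measurable functions on $(0,\infty)\times\R$, each vanishing outside a bounded set $\mathcal G_t$. Assume that $y\ge s^\varepsilon$ for $(s,y)\in\mathcal G_t$, and that $s\to\infty$ and $y/s\to\mu$ uniformly on $\mathcal G_t$ as $t\to\infty$. If
\begin{equation}\label{eq-mass}
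\iint F_t(s,y)\,\frac ys\,e^{\sqrt2y}g_s(y)\dif y\dif s\longrightarrow L\in[0,\infty),
\end{equation}
then
\[
\sE\exp\Big(-\int_0^\infty\sum_{u\in\sN_s}F_t\big(s,\sqrt2s-\sX_u(s)\big)\dif s\Big)\longrightarrow\sE\,e^{-L\Xi_\mu}.
\]
\end{lemma}

The proof is in Appendix \ref{app-A}.

\subsection{Many-to-one formulas}

Given the type $1$ process, the emissions of type $2$ particles form a Poisson process. The exponential formula therefore gives
\begin{equation}\label{eq-poisson}
\mathbb E\exp\Big(-\sum_{u\in N^2_t}\varphi(X_u(t)-m(t))\Big)=\mathbb E\,e^{-I_t},\qquad
I_t:=\int_0^t\sum_{u\in N^1_s}\Phi\big(t-s,m(t)-X_u(s)\big)\dif s .
\end{equation}
Let $K>0$. By Doob's inequality for the critical additive martingale, the probability that a type $1$ particle ever touches the line $s\mapsto v_ts+K$ is at most $e^{-\theta_tK}$. By the many-to-one formula and the reflection principle, the type $1$ particles whose paths have stayed below this line have mean density
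\begin{equation}\label{eq-mto}
e^{\beta_ts}g_{\sigma_t^2s}(x)\Big(1-e^{-2K(v_ts+K-x)^+/(\sigma_t^2s)}\Big)
\end{equation}
at time $s$ and position $x$.

\section{Approaching the boundary of $\mathscr C_{III}$}\label{sec-proof}

\subsection{A change of variables}

Define a slope $\lambda_t$ and a time fraction $p_t$ by
\[
(\lambda_t,p_t)=\begin{cases}
(\theta_t,\,1)&\text{in regimes 1, 5},\\
(\sqrt2,\,0)&\text{in regimes 3, 6},\\
\Big(\sqrt{\frac{2(\beta_t-1)}{1-\sigma_t^2}},\ \frac{\beta_t+\sigma_t^2-2}{2(\beta_t-1)(1-\sigma_t^2)}\Big)&\text{in regimes 2, 4},\\
(\sqrt2/\sigma_t,\,1/2)&\text{in regime 7}.
\end{cases}
\]
These come from the optimization problem in \cite[Section 2.1]{BM21}. Put
\begin{gather*}
\kappa_t=\lambda_t(1-\sigma_t^2),\qquad c_t=\lambda_t-\kappa_tp_t,\qquad\ell_t=c_tt-m(t),\\
\psi_1=\beta_t+\sigma_t^2\lambda_t^2/2,\qquad\psi_2=1+\lambda_t^2/2,\qquad d_t=|\psi_1-\psi_2| .
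\end{gather*}
For $0<s<t$ we write $r=t-s$, $\tau=\sigma_t^2s$ and $V=\tau+r\asymp t$. For $w\in\R$, consider the measure and the two weights
\[
\Pi^w_t(\dif s,\dif x)=e^{\beta_ts}g_\tau(x)\,e^rg_r(m(t)+w-x)\dif s\dif x,\qquad
\pi_1=\theta_t-\frac x\tau,\quad\pi_2=\frac{m(t)+w-x}{r}-\sqrt2 .
\]
With the scale $T$ of Table \ref{tab-scales}, we replace $(s,x)$ by $(\xi,\eta)$, where
\[
s=p_tt+T\xi,\qquad x=\frac\tau V(m(t)+w)-\eta\sqrt{\frac{\tau r}V}.
\]
Thus $\xi$ ranges over $J_t=(-p_tt/T,\,(1-p_t)t/T)$. Let $D:=m(t)+w-\lambda_tV=\kappa_tT\xi-\ell_t+w$. Then
\begin{equation}\label{eq-pi}
\pi_1=\theta_t-\lambda_t-\frac DV+\eta\sqrt{\frac r{\tau V}},\qquad
\pi_2=\lambda_t-\sqrt2+\frac DV+\eta\sqrt{\frac\tau{rV}} .
\end{equation}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|ccc|c|c|c|c|}
\hline
 & $T$ & $A_1$ & $A_2$ & $J$ & $G(\xi)$ & $f_1$ & $f_2$\\
\hline
1 & $t^{h'}$ & $t^{h'-1}$ & $1$ & $\{f_1>0\}$ & $e^{-\ia\beta|\xi|}g_{\sigma^2}(\ib\kappa\xi)$ & $-\kappa\xi/\sigma^2$ & $\theta-\sqrt2$\\
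2 & $t^{1/2}$ & $t^{-h'}$ & $1$ & $\{f_1>0\}$ & $g_{\sigma^2}(\kappa\xi)$ & $\ia\beta/\kappa-\ib\kappa\xi/\sigma^2$ & $\theta-\sqrt2$\\
3 & $t^{h'}$ & $1$ & $t^{h'-1}$ & $\{f_2>0\}$ & $e^{-\ia|\xi|}g_1(\ib\kappa\xi)$ & $\theta-\sqrt2$ & $\kappa\xi$\\
4 & $t^{1/2}$ & $1$ & $t^{-h'}$ & $\{f_2>0\}$ & $g_1(\kappa\xi)$ & $\theta-\sqrt2$ & $\ia/\kappa+\ib\kappa\xi$\\
5 & $t^{h'}$ & $t^{h'/2-1}$ & $t^{-h'/2}$ & $(-1/\ib,0)$ & $e^{-\ia|\xi|}g_1(0)$ & $\eta\omega$ & $\eta/\omega$\\
6 & $t^{h'}$ & $t^{-h'/2}$ & $t^{h'/2-1}$ & $(0,1/\ib)$ & $e^{-\ia|\xi|}g_1(0)$ & $\eta/\omega$ & $\eta\omega$\\
7 & $t^{\frac{1+h'}2}$ & $t^{-h'/2}$ & $t^{-h'/2}$ & $\{0<\zeta<1\}$ & $g_1(\sqrt2\ia\xi)$ & $\sqrt2\ia(1-\zeta)+\ib\eta\omega$ & $\sqrt2\ia\zeta+\ib\eta/\omega$\\
\hline
\end{tabular}
\medskip
\caption{Scales and limits. Here $\ia=1_{\{h\le h_c\}}$, $\ib=1_{\{h\ge h_c\}}$, $1/0=\infty$ and $\kappa=\lambda(1-\sigma^2)$. In regimes 5 and 6, $\omega=\sqrt{|\xi|/(1-\ib|\xi|)}$. In regime 7, $\zeta=\frac12+\ib\xi$ and $\omega=\sqrt{(1-\zeta)/\zeta}$.}\label{tab-scales}
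\end{table}

The next lemma holds everything that depends on the regime. It is checked by substitution in Appendix \ref{app-B}. Let $S=p_tt+T$ and $R=(1-p_t)t+T$; these are the typical sizes of $s$ and $r$.

\begin{lemma}\label{lem-table}
In every regime $\sqrt2\le\lambda_t\le\theta_t$ and $\lambda_t\to\lambda$. Moreover:
\begin{enumerate}[(i)]
\item $\psi_1s+\psi_2r=\lambda_tc_tt-d_t|s-p_tt|$ for $0\le s\le t$.
\item $T\asymp\min\{t,\,1/d_t,\,\sqrt t/|\kappa_t|\}$, and $e^{\lambda_t\ell_t}\sim\sqrt t/(TA_1A_2)=t^\alpha$ for some $\alpha\in(0,3/2)$.
\item $\theta_t-\lambda_t+|\kappa_t|\frac Tt+\sqrt{\frac R{St}}\lesssim A_1$ \ and \ $\lambda_t-\sqrt2+|\kappa_t|\frac Tt+\sqrt{\frac S{Rt}}\lesssim A_2$.
\item The endpoints of $J_t$ converge to those of the open interval $J$. For fixed $\xi\in J$ and $\eta,w\in\R$, one has $\sqrt t\,e^{-d_tT|\xi|}g_V(D)\to G(\xi)$ and $\pi_i/A_i\to f_i$, $i=1,2$.
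\end{enumerate}
\end{lemma}

With $M=m(t)+w$, we have the Gaussian identities
\[
g_\tau(x)g_r(M-x)=g_V(M)\,g_{\tau r/V}(x-\tau M/V),\qquad
g_V(M)=e^{\lambda_t^2V/2-\lambda_tM}g_V(D).
\]
Together with (i), they give the exact formula
\begin{equation}\label{eq-Pi}
\Pi^w_t=T\,e^{\lambda_t(\ell_t-w)}\,e^{-d_tT|\xi|}\,g_V(D)\,g_1(\eta)\,1_{J_t}(\xi)\dif\xi\dif\eta .
\end{equation}

\subsection{Localization and convergence}

Let $\Omega_t$ be the set of $(s,x)\in(0,t)\times\R$ for which, with $w=0$,
\[
\min\{\tau\pi_1,\,r\pi_2\}\ge T^{1/4},\qquad
|\pi_1-(\theta_t-\lambda_t)|+|\pi_2-(\lambda_t-\sqrt2)|\le T^{-1/4}.
\]
Outside $\Omega_t$ we use the larger weights
\[
\bar\pi_1=\pi_1^++\frac{\log t}{1+s},\qquad\bar\pi_2=\pi_2^++\frac{\log t}{1+r}.
\]

\begin{lemma}\label{lem-local}
The number $\Lambda:=\int_J\int_\R f_1^+f_2^+\,G(\xi)g_1(\eta)\dif\eta\dif\xi$ lies in $(0,\infty)$. For every $w_0\in\R$,
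\[
\int_{\Omega_t}\pi_1\pi_2\dif\Pi^0_t\longrightarrow\Lambda,\qquad
\int_{w_0}^\infty\int_{\Omega_t^c}\bar\pi_1\bar\pi_2\dif\Pi^w_t\dif w\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq-Pi} and Lemma \ref{lem-table}(ii), the density of $\bar\pi_1\bar\pi_2\Pi^w_t$ in the variables $(\xi,\eta)$ is a number tending to $1$ times
\[
\Theta_t=e^{-\lambda_tw}\cdot\sqrt t\,e^{-d_tT|\xi|}g_V(D)\cdot g_1(\eta)\cdot\frac{\bar\pi_1}{A_1}\,\frac{\bar\pi_2}{A_2}\,1_{J_t}(\xi).
\]

\textbf{Step 1: domination.}
Since $S,R\ge T$ and $S+R\ge t$, we have $SR\ge Tt/2$. So Lemma \ref{lem-table}(iii) implies
\begin{equation}\label{eq-SA}
SA_1\gtrsim\sqrt T,\qquad RA_2\gtrsim\sqrt T .
\end{equation}
By the definition of $\xi$, we have $r\le(1+|\xi|)R$ and $S\le(1+|\xi|)(s+T)$. Also $\frac{s+T}{1+s}\le\min\{T,1+\frac Ts\}\le T^{1/3}(1+\frac Ts)^{2/3}$. Using (iii) and \eqref{eq-SA}, we get
\begin{equation}\label{eq-errors}
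\sqrt{\frac r{\tau V}}\lesssim A_1(1+|\xi|)\Big(1+\frac Ts\Big)^{1/2},\qquad
\frac{\log t}{1+s}\lesssim\frac{\log t}{T^{1/6}}\,A_1(1+|\xi|)\Big(1+\frac Ts\Big)^{2/3}.
\end{equation}
Here $T^{-1/6}\log t\to0$, because $T\ge t^{h'}$. Furthermore $|D|/V\lesssim|\kappa_t|\frac Tt|\xi|+(1+|w|)\frac{\log t}{1+s}$. Put $P=(1+|\xi|)(1+|\eta|)(1+|w|)$. Then \eqref{eq-pi} and (iii) give the first of the bounds
\[
\bar\pi_1\lesssim A_1P\,(1+T/s)^{2/3},\qquad\bar\pi_2\lesssim A_2P\,(1+T/r)^{2/3}.
\]
The second follows by exchanging $(s,S,A_1)$ with $(r,R,A_2)$. The numbers $s/T$ and $r/T$ are the distances from $\xi$ to the endpoints of $J_t$, and one of them is at least $1/2$.

By (ii), in each regime either $J_t$ stays bounded, or $d_tT\gtrsim1$, or $|\kappa_t|T/\sqrt t\gtrsim1$. Since $\sqrt t\,g_V(D)\lesssim e^{-|D|/\sqrt t}$, in all three cases $\sqrt t\,e^{-d_tT|\xi|}g_V(D)\lesssim e^{-c|\xi|+|w|/\sqrt t}$ on $J_t$ for some $c>0$. After decreasing $c$, we obtain for $w\ge\min\{w_0,0\}$
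\[
\Theta_t\lesssim e^{-c(|\xi|+|\eta|+|w|)}\Big(1+\frac1{\operatorname{dist}(\xi,\partial J_t)}\Big)^{2/3}.
\]
The last factor is bounded in $L^{4/3}(e^{-c|\xi|}\dif\xi)$, uniformly in $t$. By Vitali's theorem we may therefore pass to pointwise limits in both integrals of the lemma, and the limits are finite.

\textbf{Step 2: pointwise limits.}
If $\xi\notin\bar J$, then $\Theta_t=0$ eventually. Fix $\xi\in J$, $\eta$ and $w$; constants in this step may depend on them. By (iv), $s\gtrsim T$ and $r\gtrsim T$. Hence (iv), \eqref{eq-errors} and its analogue for $r$ give $\bar\pi_i/A_i\to f_i^+$. If $f_1^+f_2^+=0$, both integrands tend to $0$.

Suppose that $f_1,f_2>0$. Since $s\gtrsim S$ and $r\gtrsim R$, \eqref{eq-SA} gives $\tau\pi_1\gtrsim\sqrt T$ and $r\pi_2\gtrsim\sqrt T$. By (ii), $|D|\lesssim\sqrt t$. So the last two terms in each formula of \eqref{eq-pi} are $O(T^{-1/2})$. Replacing $w$ by $0$ at the same point $(s,x)$ only changes $\pi_2$ by $w/r$. Thus $(s,x)\in\Omega_t$ for large $t$.

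In both cases the first integrand tends to $f_1^+f_2^+Gg_1$ and the second to $0$. Finally $\Lambda>0$, because $f_1,f_2>0$ whenever $\xi\in J$ and $\eta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $\varphi\in\mathcal T$. Split $I_t$ in \eqref{eq-poisson} as $I_t'+I_t''$, where $I'_t$ collects the terms with $(s,X_u(s))\in\Omega_t$.

\textbf{Step 1: $I_t''\to0$ in probability.}
Since $v_ts-x=\tau\pi_1$, the last factor in \eqref{eq-mto} is at most $\min\{1,2K\pi_1^++2K^2/\tau\}\lesssim\bar\pi_1$. By Lemma \ref{lem-upper},
\[
\Phi(r,m(t)-x)\lesssim\int_{w_0}^\infty\bar\pi_2\,e^rg_r(m(t)+w-x)\dif w .
\]
Consider the event that no type $1$ particle touches the line $v_ts+K$. The expectation of $I''_t$ on this event is at most a constant times the second integral in Lemma \ref{lem-local}, so it tends to $0$. The event has probability at least $1-e^{-\sqrt2K}$, and $K$ is arbitrary.

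\textbf{Step 2: the main term.}
On $\Omega_t$ the weights $\pi_1,\pi_2$ are bounded, so $s,r\gtrsim T^{1/4}$. Lemma \ref{lem-tail} applies along every sequence of points of $\Omega_t$. Hence, uniformly on $\Omega_t$,
\begin{equation}\label{eq-on-Omega}
\Phi(r,m(t)-x)=\big(\mathsf c(\lambda)\gamma_\lambda(\varphi)+o(1)\big)\,\pi_2\,e^rg_r(m(t)-x).
\end{equation}
Realize the type $1$ process as $\frac{\sqrt2}{\theta_t}\sX_u(\beta_ts)$, and set
\[
s'=\beta_ts,\qquad y=\tfrac{\theta_t}{\sqrt2}(v_ts-x),\qquad
F_t(s',y)=\beta_t^{-1}\Phi(r,m(t)-x)\,1_{\Omega_t}(s,x).
\]
Then $I'_t=\int_0^\infty\sum_uF_t(s',\sqrt2s'-\sX_u(s'))\dif s'$. On $\Omega_t$ we have $y\ge T^{1/4}\ge(s')^{h'/5}$, and
\[
y/s'=\sqrt2\,\pi_1/\theta_t\longrightarrow\mu:=\sqrt2(1-\lambda/\theta)\in[0,\sqrt2)
\]
uniformly. By \eqref{eq-on-Omega} and Lemma \ref{lem-local}, the integral in \eqref{eq-mass} equals
\[
\frac{\sqrt2}{\theta_t}\iint_{\Omega_t}\pi_1\,e^{\beta_ts}g_\tau(x)\,\Phi(r,m(t)-x)\dif x\dif s
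\longrightarrow L:=\frac{\sqrt2}{\theta}\,\mathsf c(\lambda)\gamma_\lambda(\varphi)\Lambda .
\]
Lemma \ref{lem-LLN} and Step 1 give $\mathbb E\,e^{-I_t}\to\sE\,e^{-L\Xi_\mu}$. By \eqref{eq-scaling}, $L\Xi_\mu$ has the law of $C_h\Xi\gamma_\lambda(\varphi)$, where
\begin{equation}\label{eq-constant}
C_h=\frac{\mathsf c(\sqrt2)\Lambda}{\theta-\sqrt2}\quad\text{in regimes 3, 4},\qquad
C_h=2\,\mathsf c(\theta)\Lambda\quad\text{otherwise}.
\end{equation}

\textbf{Step 3: particles of type $1$.}
Lemma \ref{lem-table}(i) at $s=t$ gives $c_t\ge\psi_1/\lambda_t=v_t+\sigma_t^2(\theta_t-\lambda_t)^2/(2\lambda_t)$. By (ii),
\[
m(t)-\frac{\sqrt2}{\theta_t}\,\mathsf m(\beta_tt)\ge\frac{\sigma_t^2(\theta_t-\lambda_t)^2}{2\lambda_t}\,t+\Big(\frac3{2\theta}-\frac\alpha\lambda+o(1)\Big)\log t .
\]
This tends to infinity, through the first term if $\lambda<\theta$ and through the second if $\lambda=\theta$. By (F2), with probability tending to $1$ no type $1$ particle lies above $m(t)+w_0$ at time $t$.

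In view of \eqref{eq-poisson} and \eqref{eq-gamma}, the Laplace functional of the extremal process converges to that of the stated DPPP for every $\varphi\in\mathcal T$. This gives convergence in law as point measures on $(-\infty,\infty]$. The limit is non-zero by (F1) and has no atom at $\infty$. At such a measure the position of the largest atom is continuous, so the joint convergence follows.
\end{proof}

\begin{remark}
The theorems of \cite{MR23b} assert only that $C_h$ exists, but values are displayed inside the proofs. After matching normalizations, \eqref{eq-constant} agrees with the values in the December 2023 version, except in regime 2 with $h=1/2$ and in regime 7 with $h\le1$. The statements of the theorems are not affected.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem-LLN}}\label{app-A}

Fix $K>0$. Put $Y_u(s)=K+\sqrt2s-\sX_u(s)$, and kill each particle when $Y_u$ hits $0$. The event $E_K$ that no particle is ever killed has probability at least $1-e^{-\sqrt2K}$. The killed process has mean kernel
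\[
n_s(z,y)=e^{\sqrt2(y-z)}g^+_s(z,y).
\]
Write $F(s,y)=F_t(s,y-K)$. Let $I$ be the integral over time of $\sum_uF(s,Y_u(s))$, where the sum is over surviving particles. On $E_K$ this is the integral in the lemma. For the killed process started from one particle at time $q$ and position $z$, set
\[
H(q,z)=\sE_{q,z}I=\iint_{s>q}n_{s-q}(z,y)F(s,y)\dif y\dif s,\qquad
\Psi(q,z)=1-\sE_{q,z}e^{-I}\le\min\{1,H(q,z)\}.
\]
Fix a large $k$. Take $t$ so large that $s\ge2k$ and $s^\varepsilon\le y\le\sqrt2s$ whenever $F(s,y)\neq0$.

\medskip
\textbf{Step 1: the conditional mean.}
On $\mathcal G_t$, replacing $y$ by $y+K$ multiplies $\frac yse^{\sqrt2y}g_s(y)$ by $e^{(\sqrt2-\mu)K}+o(1)$. So \eqref{eq-mass} and \eqref{eq-ratio} give, for fixed $q\ge0$ and $z>0$,
\begin{equation}\label{eq-H}
H(q,z)\longrightarrow L\,e^{(\sqrt2-\mu)K}e^{-\sqrt2z}\chi_\mu(q,z)\qquad(t\to\infty).
\end{equation}
Let $\mathcal F_k$ be the history up to time $k$, and $H_k=\sE[I\mid\mathcal F_k]=\sum_uH(k,Y_u(k))$. On $E_K$, the limit of $H_k$ as $t\to\infty$ is
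\[
\frac L\mu\Big(\sW_k(\sqrt2-\mu)-e^{-2\mu K}\sW_k(\sqrt2+\mu)\Big)\quad\text{if }\mu>0,\qquad
2L\big(\sZ_k+K\sW_k(\sqrt2)\big)\quad\text{if }\mu=0 .
\]
By (F1), this tends to $L\Xi_\mu$ almost surely as $k\to\infty$. Since $K$ is arbitrary, it remains to show that
\begin{equation}\label{eq-goal}
\lim_{k\to\infty}\limsup_{t\to\infty}\big|\sE\,e^{-I}-\sE\,e^{-H_k}\big|=0 .
\end{equation}

\textbf{Step 2: the nonlinear error.}
Conditioning on the first branching time shows that $\Psi$ is a mild solution of
\[
-\partial_q\Psi=\tfrac12\partial_z^2\Psi+\sqrt2\,\partial_z\Psi+\Psi+F-\Psi(\Psi+F)
\]
that vanishes at $z=0$ and for large $q$. Without the last term, this is the equation for $H$. Duhamel's formula therefore gives
\[
(H-\Psi)(k,z)=\iint_{q>k}n_{q-k}(z,z')\,[\Psi(\Psi+F)](q,z')\dif z'\dif q .
\]
By Jensen's inequality and the branching property,
\[
e^{-H_k}\le\sE[e^{-I}\mid\mathcal F_k]\le e^{-\sum_u\Psi(k,Y_u(k))}\le e^{-H_k}+\sum_u(H-\Psi)(k,Y_u(k)).
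\]
Taking expectations, we see that the difference in \eqref{eq-goal} is at most
\[
\Delta:=\iint_{q>k}n_q(K,z)\,[\Psi(\Psi+F)](q,z)\dif z\dif q .
\]

\textbf{Step 3: bounding $\Delta$.}
The measure $\mathfrak m(\dif s,\dif y)=n_s(K,y)F(s,y)\dif s\dif y$ has mass $H(0,K)$, which is bounded by \eqref{eq-H}. We can write
\[
\varrho(q,z):=n_q(K,z)H(q,z)=\int1_{\{s>q\}}\,b^{s,y}_q(z)\,\mathfrak m(\dif s,\dif y),\qquad
b^{s,y}_q(z):=\frac{g^+_q(K,z)\,g^+_{s-q}(z,y)}{g^+_s(K,y)} .
\]
Each $b^{s,y}_q$ is a probability density. Put $\nu=q(s-q)/s$ and $\bar z=K+(y-K)q/s$. Since $y/s$ is bounded,
\begin{equation}\label{eq-bridge}
b^{s,y}_q(z)=g_\nu(z-\bar z)\,\frac{(1-e^{-2Kz/q})(1-e^{-2zy/(s-q)})}{1-e^{-2Ky/s}}\lesssim\frac{z^2}\nu\,g_\nu(z-\bar z).
\end{equation}

Where $H\le q^{-2}$, the integrand of $\Delta$ is at most $q^{-2}(\varrho+n_q(K,z)F)$. This set contributes $O(1/k)$. Where $H>q^{-2}$, the integrand is $\lesssim\varrho$. We put $\delta=\varepsilon/8$ and integrate $\varrho$ over three ranges of $z$.

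\begin{itemize}
\item \emph{$q^\delta\le z\le2q$.} For large $k$ we have $n_q(K,z)\gtrsim q^{-3/2}e^{(\sqrt2-1)z}$, and hence $n_q(K,z)\ge q^8$. So $H>q^{-2}$ forces $\varrho\ge q^6$, that is, $\varrho\le q^{-3}\varrho^{3/2}$. By \eqref{eq-bridge}, $(b^{s,y}_q)^{1/2}\lesssim q\nu^{-3/4}$ on this range. Apply Jensen's inequality for $\mathfrak m$, and note that $1/\nu=1/q+1/(s-q)$. The contribution is then at most a constant times
\[
\int\mathfrak m(\dif s,\dif y)\int_k^sq^{-2}\big(1+(s-q)^{-3/4}\big)\dif q\lesssim1/k .
\]

\item \emph{$z>2q$.} For large $k$ we have $\bar z\le K+\sqrt2q\le3q/2$, so $z-\bar z\ge z/4\ge q/2$. As $\nu\le q$, \eqref{eq-bridge} gives
\[
\int_{2q}^\infty b^{s,y}_q(z)\dif z\lesssim\int_{\sqrt q/2}^\infty x^2g_1(x)\dif x\lesssim q^{-2}.
\]
The contribution is $O(1/k)$.

\item \emph{$z<q^\delta$.} If $q\le s/2$, then $\nu\ge q/2$, and \eqref{eq-bridge} gives $\int_0^{q^\delta}b^{s,y}_q\lesssim q^{3\delta-3/2}\le q^{-9/8}$. If $q>s/2$, then $\bar z\ge y/2$, $z\le s^\delta\le y/4$ and $(s-q)/2\le\nu\le s-q$. Hence
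\[
\int_{s/2}^s\int_0^{q^\delta}b^{s,y}_q(z)\dif z\dif q\lesssim s^{3\delta}\int_0^\infty j^{-3/2}e^{-y^2/(32j)}\dif j\lesssim\frac{s^{3\delta}}y\le s^{-5\varepsilon/8}.
\]
The contribution is $O(k^{-1/8})+o(1)$ as $t\to\infty$.
\end{itemize}

The constants above do not depend on $k$. Thus $\limsup_{t\to\infty}\Delta\lesssim k^{-1/8}$, which proves \eqref{eq-goal}. \qed

\section{Proof of Lemma \ref{lem-table}}\label{app-B}

Direct substitution gives the following identities, which prove (i).
\begin{itemize}
\item Regimes 1, 5: $c_t=v_t$, $\psi_1=\lambda_tc_t$ and $\psi_1-\psi_2=\beta_tt^{-h}$.
\item Regimes 3, 6: $c_t=\sqrt2$, $\psi_2=\lambda_tc_t$ and $\psi_2-\psi_1=t^{-h}$.
\item Regimes 2, 4, 7: $\kappa_t^2=2(\beta_t-1)(1-\sigma_t^2)$, $c_t=v_t^*$ and $\psi_1=\psi_2=\lambda_tc_t$.
\end{itemize}
In particular $\ell_t$ is the logarithmic term in Table \ref{tab-regimes}. The formulas below show that $\sqrt2\le\lambda_t\le\theta_t$ and $\lambda_t\to\lambda$. They also show that $\lambda_t/\theta_t$ (in regimes 1, 2) or $\lambda_t/\sqrt2$ (in regimes 3--7) is $1+O(t^{-h/2})$. Hence $e^{\lambda_t\ell_t}\sim t^\alpha$, where in the order of the regimes
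\[
\alpha=\tfrac32-2h',\quad h',\quad\tfrac32-2h',\quad h',\quad\tfrac32-h',\quad\tfrac32-h',\quad\tfrac12h' .
\]
In each row of Table \ref{tab-scales}, $t^\alpha=\sqrt t/(TA_1A_2)$.

We now list the data that give the order of $T$ in (ii), the bounds (iii) and, through \eqref{eq-pi}, the limits (iv). We use $t^{h'-h}\to\ia$ and $t^{h'-h_c}\to\ib$. The term $w-\ell_t=O(\log t)$ in $D$ never affects a limit, because $tA_1$ and $tA_2$ are positive powers of $t$.

\medskip
\textbf{Regimes 1 and 2.}
Here $\kappa_t\to\kappa>0$, $S\asymp t$, $s/t\to1$, $V/t\to\sigma^2$ and $\pi_2\to\theta-\sqrt2$.

In regime 1, $\lambda_t=\theta_t$, $R=T$ and $J_t=(-t/T,0)$. Moreover $d_tT\to\ia\beta$, $D/\sqrt t\to\ib\kappa\xi$ and $D/(tA_1)\to\kappa\xi$.

In regime 2,
\[
1-p_t=\frac{\beta_t\sigma_t^2}{\kappa_t^2}\,t^{-h},\qquad\theta_t^2-\lambda_t^2=\frac{2\beta_t}{1-\sigma_t^2}\,t^{-h}.
\]
So $R\asymp t^{1-h'}$ and $(\theta_t-\lambda_t)/A_1\to\ia\beta/\kappa$, while $D/\sqrt t\to\kappa\xi$ and $D/(tA_1)\to\ib\kappa\xi$. The left endpoint of $J_t$ tends to $-\infty$. The right endpoint tends to $\infty$, $\beta\sigma^2/\kappa^2$ or $0$, according as $h<\frac12$, $h=\frac12$ or $h>\frac12$.

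In both regimes $\sqrt{R/(St)}=o(A_1)$, so $\eta$ does not appear in the limit.

\medskip
\textbf{Regimes 3 and 4.}
Here $\kappa_t\to\kappa>0$, $R\asymp t$, $s/t\to0$, $V/t\to1$ and $\pi_1\to\theta-\sqrt2$.

In regime 3, $\lambda_t=\sqrt2$, $S=T$ and $J_t=(0,t/T)$. Moreover $d_tT\to\ia$, $D/\sqrt t\to\ib\kappa\xi$ and $D/(tA_2)\to\kappa\xi$.

In regime 4,
\[
p_t=\frac{t^{-h}}{\kappa_t^2},\qquad\lambda_t^2-2=\frac{2t^{-h}}{1-\sigma_t^2}.
\]
So $S\asymp t^{1-h'}$ and $(\lambda_t-\sqrt2)/A_2\to\ia/\kappa$, while $D/\sqrt t\to\kappa\xi$ and $D/(tA_2)\to\ib\kappa\xi$. The right endpoint of $J_t$ tends to $\infty$. The left endpoint tends to $-\infty$, $-1/\kappa^2$ or $0$ in the same three cases.

In both regimes $\sqrt{S/(Rt)}=o(A_2)$.

\medskip
\textbf{Regimes 5 and 6.}
Here $\lambda_t=\theta_t=\sqrt2$, $|\kappa_t|\asymp t^{-h}$, $d_tT\to\ia$ and $V/t\to1$. Thus $|\kappa_t|T\lesssim1$ and $D=O(\log t)$, and only the terms containing $\eta$ survive in \eqref{eq-pi}.

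In regime 5, $S\asymp t$, $R=T$, $J_t=(-t^{1-h'},0)$, $r=T|\xi|$ and $s/t\to1-\ib|\xi|$. So $\sqrt{r/(\tau V)}\sim A_1\omega$ and $\sqrt{\tau/(rV)}\sim A_2/\omega$. Regime 6 is the same with the roles of $s$ and $r$ exchanged.

\medskip
\textbf{Regime 7.}
Here $\sigma_t^{-1}-\sigma_t=t^{-h/2}$ and $\theta_t=\sqrt2/\sigma_t^2$. Hence $\kappa_t=\sqrt2\,t^{-h/2}$, and both $\theta_t-\lambda_t$ and $\lambda_t-\sqrt2$ equal $(1+o(1))t^{-h/2}/\sqrt2$. Also $S\asymp R\asymp t$, $V/t\to1$ and $s/t\to\zeta$, and $J_t$ has endpoints $\pm\frac12t^{(1-h')/2}$. Finally
\[
\frac D{\sqrt t}\to\sqrt2\,\ia\xi,\qquad\frac D{tA_i}\to\sqrt2\,\ia\ib\xi,\qquad\frac1{\sqrt t\,A_i}\to\ib .
\]
Substituting these into \eqref{eq-pi} gives the last row of Table \ref{tab-scales}. \qed

\end{document}
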